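\documentclass[12pt,reqno]{amsart}
\usepackage{geometry,amssymb,amsthm,hyperref}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{ass}{Assumption}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\DeclareMathOperator{\spec}{spec}
\DeclareMathOperator{\tr}{tr}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\lv}{{\boldsymbol{\ell}}}
\newcommand{\bz}{{\boldsymbol{z}}}

\begin{document}
\title{Generic eigenfunctions on metric graphs, two edges at a time}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Alon proved that, for generic edge lengths and up to explicit exceptions, the eigenfunctions of a metric graph satisfy no extra polynomial vertex condition, their values and derivatives at the vertices are non-zero, and different graphs have no positive eigenvalue in common. His proof rests on the Kurasov--Sarnak factorization of the secular polynomial and on several earlier theorems about metric graphs. We give a short, self-contained proof of all these results, including the factorization. The idea is to set all but two of the edge variables to zero. What remains is a $2\times2$ determinant, which gives both the irreducibility and the examples needed for non-vanishing.
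\end{abstract}
\maketitle

\section{Introduction}

Let $\Gamma$ be a finite graph with $N$ edges. Giving the edges lengths $\lv\in\R_+^N$ turns it into a metric graph $(\Gamma,\lv)$, on which we consider the Laplacian with standard vertex conditions. This paper concerns properties of the eigenpairs $(k^2,f)$ that hold for generic $\lv$.

Friedlander \cite{Fri} showed that the spectrum is simple for a Baire-generic $\lv$, unless the graph is a circle. Berkolaiko and Liu \cite{BL} added that an eigenfunction is then non-zero at all vertices, unless it is supported on a loop. Density-one versions appear in \cite{ABB}. Alon \cite{Alon} introduced the notions of \emph{strong} and \emph{ergodic} genericity, and proved in both senses that a polynomial vertex condition which fails once fails generically. He also showed that derivatives at vertices are generically non-zero, and that two different graphs generically share no positive eigenvalue. These theorems are stated in Section \ref{sec:main}.

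The deepest input of \cite{Alon} is the factorization of the secular polynomial $P_\Gamma(z_1,\dots,z_N)$ into irreducibles. It was conjectured by Colin de Verdi\`ere \cite{CdV} and proved by Kurasov and Sarnak \cite{KS}, \cite[Chapter 7]{Kur}, who contract edges and analyze the special graphs to which the problem reduces. The argument of \cite{Alon} also uses the theorem of \cite{BL}, a lemma on derivatives from \cite{Thesis}, the inverse spectral theorem of \cite{GS,KN}, the theory of toral polynomials \cite{AMS}, and equidistribution for the Barra--Gaspard measure \cite{BG,BW}.

The proof given here uses none of these. Beyond elementary algebra, it needs only Weyl's law, the equidistribution of a linear flow on a torus, and basic facts on semialgebraic and subanalytic sets. It has two steps.

\smallskip
First step: two edges. The spectrum only involves points $\bz=\exp(ik\lv)$ of the unit torus, but the algebra is easiest far from it. Contracting an edge corresponds to $z_e=1$. We take $z_e=0$ instead, which turns the edge into two infinite leads and keeps all vertex degrees unchanged. After splitting off the reflection symmetries, we do this to all but two adjacent edges. The resulting $2\times2$ determinant is irreducible and has the largest possible degree in both variables. So these two variables occur in just one factor of the full determinant, and connectivity of the graph gives irreducibility.

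\smallskip
Second step: one point. By irreducibility, a polynomial condition fails generically once it fails at a single point with a one-dimensional space of solutions. This point need not lie on the torus, so it need not come from an eigenfunction. For the non-vanishing theorem it is supplied by the same $2\times2$ system.

\smallskip
Several ingredients are borrowed. The scattering formulation is that of Kottos and Smilansky \cite{KoS}. The passage from eigenfunctions to polynomials through an adjugate matrix, and the proof of Lemma \ref{lem:criterion}(1), follow \cite{Alon}. Part (2) of that lemma is an elementary case of the Barra--Gaspard argument. Reading a graph from its short periodic orbits is the idea of \cite{GS,KN}. Setting edge variables to zero is a standard device for edge zeta functions \cite{ST,Sto}. Proving irreducibility by tracking which factor contains which variable is classical for multi-affine polynomials; see \cite{DZ} for a recent use on graphs. The contribution of this paper is Lemma \ref{lem:two} and the way it replaces the earlier inputs.

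Sections \ref{sec:prelim} and \ref{sec:main} contain the notation and the statements, and Section \ref{sec:trace} recalls the scattering formulation. The first step is carried out in Section \ref{sec:irr} and the second in Section \ref{sec:gen}.

\section{Preliminaries and notation}\label{sec:prelim}

\subsection{Metric graphs}
The edges of a graph are numbered $1,\dots,N$, and loops and parallel edges are allowed. Each edge has two \emph{ends}, and $H$ is the set of all $2N$ ends. For $h\in H$, let $v(h)$ be its vertex and $\bar h$ the other end of its edge. The degree $d_v$ is the number of ends at $v$. For $\bz\in\C^N$ we write $z_e$, or $z_h$, for the coordinate of the edge $e$ with end $h$. Let $\T^N\subset\C^N$ be the unit torus and $\exp(ik\lv):=(e^{ik\ell_e})_e$.

An \emph{eigenpair} $(k^2,f)$ consists of $k>0$ and a continuous function $f\not\equiv0$ on $(\Gamma,\lv)$ such that $-f''=k^2f$ on each edge and $\sum_{v(h)=v}\partial_hf=0$ at each vertex $v$. Here $\partial_h f$ is the derivative at the end $h$, directed into the edge. The \emph{trace} of the eigenpair is
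\[
\tr_k(f):=\big(f(v(h)),\ k^{-1}\partial_hf\big)_{h\in H}\in\C^{4N}.
\]
The multiset $\spec(\Gamma,\lv)$ consists of these $k$, with multiplicity, together with $0$. Weyl's law \cite[p.~95]{BK} states that
\begin{equation}\label{eq:weyl}
|\spec(\Gamma,\lv)\cap[0,T]|=\frac{L}{\pi}T+O(1),\qquad L:=\sum_e\ell_e .
\end{equation}
The \emph{density} of a part of the spectrum is the limit of its proportion in $\spec(\Gamma,\lv)\cap[0,T]$ as $T\to\infty$. The \emph{lower density} is the corresponding $\liminf$.

We call $\lv$ \emph{$\Q$-independent} if its entries are linearly independent over $\Q$. In that case the flow $t\mapsto\exp(it\lv)$ is equidistributed in $\T^N$, by the Kronecker--Weyl theorem. In particular, for every closed null set $C\subset\T^N$,
\begin{equation}\label{eq:flow}
\operatorname{Leb}\{t\in[0,T]:\exp(it\lv)\in C\}=o(T).
\end{equation}

\subsection{Semialgebraic and subanalytic sets}
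We use the following standard facts \cite{BCR,BM}. A projection of a semialgebraic set is semialgebraic (Tarski--Seidenberg). A semialgebraic set is a finite union of smooth manifolds. The image of a compact semianalytic set under a real analytic map is a compact subanalytic set of no larger dimension. A subanalytic set of positive codimension is null.

Note also that a semialgebraic subset of $\T^N$ is a countable union of compact semialgebraic sets. Indeed, it is a finite union of sets given by equations and strict inequalities $F>0$, and these can be exhausted by $F\ge1/n$.

\section{Main results}\label{sec:main}

\begin{defn}[Strong and ergodic genericity \cite{Alon}]
A subset of $\R_+^N$ is \emph{strongly generic} if its complement is a countable union of closed subanalytic sets of positive codimension. A property of eigenpairs is
\begin{enumerate}
\item \emph{strongly generic} if the set of $\lv$ for which all eigenpairs of $(\Gamma,\lv)$ have the property is strongly generic;
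\item \emph{ergodically generic} if, for every $\Q$-independent $\lv$, the $k\in\spec(\Gamma,\lv)$ that admit an eigenpair with the property have density one.
\end{enumerate}
\end{defn}

\begin{ass}\label{ass}
The graph is finite and connected, and none of its vertices has degree two.
\end{ass}

All graphs below satisfy this assumption, which rules out the circle. A \emph{flower} is a graph with one vertex. A \emph{mandarin} is a graph with two vertices and no loops. Reversing all edges of a mandarin is an isometry $R$, and $f$ is \emph{symmetric} if $f\circ R=f$ and \emph{anti-symmetric} if $f\circ R=-f$. A trace is \emph{non-vanishing} if its only zero entries are derivatives at vertices of degree one.

The next three theorems are the main results of \cite{Alon}. The last combines the two trace space theorems stated there.

\begin{thm}[Non-vanishing trace]\label{thm:nonvan}
For every $\Gamma$, the following properties are strongly and ergodically generic:
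\begin{enumerate}
\item $k^2$ is simple;
\item $\tr_k(f)$ is non-vanishing, or $f$ is supported on a single loop.
\end{enumerate}
\end{thm}

\begin{thm}[No common spectrum]\label{thm:common}
Let $\Gamma$ and $\Gamma'$ have $N$ edges each, and suppose that no isomorphism between them preserves the numbering of the edges. Put $\Lambda(\lv):=\spec(\Gamma,\lv)\cap\spec(\Gamma',\lv)$. Apart from the two cases below,
\begin{enumerate}
\item $\Lambda(\lv)=\{0\}$ for a strongly generic set of $\lv$;
\item $\Lambda(\lv)$ has density zero for every $\Q$-independent $\lv$.
\end{enumerate}
In the exceptional cases the following holds for every $\lv$.
\begin{enumerate}
\item[i)] If an edge $e$ is a loop in both graphs, then $\Lambda(\lv)$ contains $2\pi n/\ell_e$ for all integers $n\geq1$, and has lower density at least $\ell_e/(2L)$.\footnote{The arXiv statement in \cite{Alon} has the reciprocal of this number, which exceeds one. The proof there gives $\ell_e/(2L)$.}
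\item[ii)] If one graph is a mandarin and the other a flower, then $\Lambda(\lv)$ has lower density at least $1/2$.
\end{enumerate}
\end{thm}

\begin{thm}[Trace space genericity]\label{thm:trace}
Let $q$ be a polynomial on $\C^N\times\C^{4N}$, homogeneous in the last $4N$ variables. Fix a class of eigenfunctions as follows.
\begin{enumerate}
\item[a)] If $\Gamma$ is not a mandarin, take those not supported on a single loop.
\item[b)] If $\Gamma$ is a mandarin with $N\ge3$, take either the symmetric or the anti-symmetric ones.
\end{enumerate}
Suppose that for some $\lv$ there is an eigenpair with $k^2$ simple, $f$ in the class, and $q(\exp(ik\lv),\tr_k(f))\ne0$. Then the following properties are strongly and ergodically generic:
\begin{enumerate}
\item $k^2$ is simple;
\item $q(\exp(ik\lv),\tr_k(f))\neq0$ if $f$ is in the class.
\end{enumerate}
\end{thm}

The only graph with $N=1$ is the interval, which is a mandarin. Its eigenvalues are simple with eigenfunctions $\cos(\pi nt/\ell)$, so Theorem \ref{thm:nonvan} holds for it, and the other two theorems do not apply. From now on $N\ge2$.

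\section{The trace space and the secular polynomial}\label{sec:trace}

Given $a\in\C^H$, put
\begin{equation}\label{eq:b}
\varphi_v:=\frac{2}{d_v}\sum_{v(h)=v}a_h,\qquad b_h:=\varphi_{v(h)}-a_h .
\end{equation}
For every $\bz\in\C^N$, define linear maps $U(\bz):\C^H\to\C^H$ and $M:\C^H\to\C^{4N}$ by
\[
(U(\bz)a)_h:=z_hb_{\bar h},\qquad Ma:=\big(a_h+b_h,\ i(b_h-a_h)\big)_{h\in H}.
\]
The \emph{secular polynomial} and the space of solutions at $\bz$ are
\[
P_\Gamma(\bz):=\det(I-U(\bz)),\qquad K(\bz):=\ker(I-U(\bz)).
\]

\begin{lem}\label{lem:scatter}
For $k>0$ there is a linear isomorphism $f\mapsto a$ from the $k^2$-eigenspace of $(\Gamma,\lv)$ onto $K(\exp(ik\lv))$, and $\tr_k(f)=Ma$.
\end{lem}

\begin{proof}
On the edge of $h$, write a solution of $-f''=k^2f$ as $a_he^{-ikt}+b_he^{ikt}$, where $t$ is the distance from the end $h$. Then $f(v(h))=a_h+b_h$ and $k^{-1}\partial_hf=i(b_h-a_h)$. The vertex conditions at $v$ say that $a_h+b_h$ has a common value $\varphi_v$, and that $d_v\varphi_v=2\sum_{v(h)=v} a_h$. This is \eqref{eq:b}. The two expressions for $f$ on each edge agree if and only if $a_h=e^{ik\ell_e}b_{\bar h}$ for both of its ends $h$.
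\end{proof}

\section{Reflection symmetries and irreducibility}\label{sec:irr}

\subsection{Splitting off the reflections}
Call an edge $e$ \emph{folded} if it is a loop or if $\Gamma$ is a mandarin. Let $m_e:=1$ for folded edges and $m_e:=2$ for the others. Take $\varepsilon=1$ if $\Gamma$ is not a mandarin, and $\varepsilon=\pm1$ if it is. A \emph{sector} is a space
\[
W=W_\varepsilon:=\{a\in\C^H: a_{\bar h}=\varepsilon a_h\text{ for all ends $h$ of folded edges}\}.
\]
For $a\in W$, formula \eqref{eq:b} gives $b_{\bar h}=\varepsilon b_h$ on folded edges, so $U(\bz)$ preserves $W$. Put
\[
p_W(\bz):=\det\big((I-U(\bz))|_W\big),\qquad K_W(\bz):=K(\bz)\cap W .
\]
As coordinates on $W$ we use $a_h$ for one end of each folded edge and both ends of each other edge. The variable $z_e$ then occurs only in $m_e$ rows of the determinant, and it occurs linearly. Hence
\begin{equation}\label{eq:deg}
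\deg_{z_e}p_W\le m_e,\qquad p_W(0)=1 .
\end{equation}

For a loop $e$ with ends $h,\bar h$, let $w_e:=\delta_h-\delta_{\bar h}\in\C^H$. This vector has all $\varphi_v=0$, so $U(\bz)w_e=z_ew_e$. We obtain invariant decompositions
\begin{equation}\label{eq:split}
\begin{aligned}
\C^H&=W_1\oplus\bigoplus_{\text{loops }e}\C w_e, & P_\Gamma&=p_{W_1}\prod_{\text{loops }e}(1-z_e) &&\text{(non-mandarin)},\\
\C^H&=W_1\oplus W_{-1}, & P_\Gamma&=p_{W_1}\,p_{W_{-1}} &&\text{(mandarin)}.
\end{aligned}
\end{equation}
The kernel $K(\bz)$ splits accordingly. Under Lemma \ref{lem:scatter}, an eigenfunction with $a\in\C w_e$ is supported on the loop $e$. On a mandarin, $f\circ R=\varepsilon f$ if and only if $a\in W_\varepsilon$.

\subsection{Two edges}
Two distinct edges are \emph{neighbors} if they have exactly one vertex in common, or if $\Gamma$ is a mandarin.

Any two edges are joined by a chain of neighbors. Since $\Gamma$ is connected, it suffices to check this for two edges that join the same vertices $u\neq v$ in a non-mandarin. In that case some edge meets $\{u,v\}$ without joining $u$ to $v$, and it is a neighbor of both. In particular, as $N\geq2$, every edge has a neighbor.

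For a polynomial $F(\bz)$, let $F^{e,g}$ be the result of setting all variables except $z_e$ and $z_g$ to zero.

\begin{lem}[Two edges]\label{lem:two}
Let $W$ be a sector and let $e,g$ be neighbors.
\begin{enumerate}
\item The polynomial $p_W^{e,g}$ is irreducible, of degree $m_e$ in $z_e$ and $m_g$ in $z_g$.
\item For some $\bz\in\C^N$, the space $K_W(\bz)$ is a line $\C a$, and the four entries of $Ma$ on $e$ are non-zero, except for a derivative at a vertex of degree one.
\end{enumerate}
\end{lem}

\begin{proof}
Set all other variables to zero and consider the system $a=U(\bz)a$ on $W$. The equations of the other edges say that their coordinates vanish, so we drop them. Let $h$ and $h'$ be ends of $e$ and $g$ at a common vertex $v$.

If $e$ is folded, its one equation is $a_h=\varepsilon z_eb_h$. Otherwise $e$ leads to a vertex $u$ that is not on $g$. Then $b_{\bar h}=(2/d_u-1)a_{\bar h}$, and the two equations of $e$ are
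\[
a_{\bar h}=z_eb_h,\qquad a_h=(2/d_u-1)\,z_e\,a_{\bar h}.
\]
We use the first to eliminate $a_{\bar h}$. The pivot is $1$, so the determinant is unchanged. Treating $g$ in the same way, we are left with
\begin{equation}\label{eq:two}
a_h=X(\varphi_v-a_h),\qquad a_{h'}=Y(\varphi_v-a_{h'}),\qquad \varphi_v=\alpha a_h+\beta a_{h'} .
\end{equation}
Here $X=c_ez_e^{m_e}$ and $Y=c_gz_g^{m_g}$. The constant $c_e$ is $\varepsilon$ or $2/d_u-1$, so it is non-zero by Assumption \ref{ass}, and likewise $c_g\ne0$. The constant $\alpha$ is $4/d_v$ if $e$ is a loop and $2/d_v$ otherwise, and $\beta$ is defined likewise for $g$. Therefore
\begin{equation}\label{eq:det}
p_W^{e,g}=\det\begin{pmatrix}1+(1-\alpha)X&-\beta X\\-\alpha Y&1+(1-\beta)Y\end{pmatrix}=A-DY,
\end{equation}
where $A:=1+(1-\alpha)X$ and $D:=\alpha\beta X-(1-\beta)A$.

(1) Since $A(0)=1$ and $\alpha\beta\ne0$, the polynomials $A,D\in\C[z_e]$ are linearly independent and have no common root. So $p_W^{e,g}$ has degree $m_g$ in $z_g$ and has no non-constant factor in $\C[z_e]$. If $m_g=1$, it is therefore irreducible. By symmetry, it has degree $m_e$ in $z_e$ and is irreducible if $m_e=1$.

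Suppose $m_e=m_g=2$. Then $\alpha=2/d_v\ne1$, so $A=1+(1-\alpha)c_ez_e^2$ has a simple root, which is not a root of $D$. Eisenstein's criterion at this root shows that $A-c_gDz_g^2$ is irreducible.

(2) The ratio $A/D$ is a non-constant function of $X$. We may thus choose $z_e,z_g$ with $X\notin\{0,1,-1\}$, $D\ne0$ and $Y=A/D\neq-1$. Then $K_W(\bz)\ne0$ by \eqref{eq:det}. By \eqref{eq:two}, the number $\varphi_v$ determines $a\in K_W(\bz)$. So $K_W(\bz)$ is a line, and we may take $\varphi_v=1$.

Now $b_h=1/(1+X)$ and $a_h=X/(1+X)$, so the entries of $Ma$ at $h$ are $1$ and $i(1-X)/(1+X)$. Both are non-zero. If $e$ is folded, the entries at $\bar h$ are $\varepsilon$ times these. Otherwise they are
\[
\frac{2}{d_u}\,a_{\bar h}\quad\text{and}\quad i\Big(\frac{2}{d_u}-2\Big)a_{\bar h},\qquad\text{where } a_{\bar h}=\frac{z_e}{1+X}\neq0 .
\]
Only the second can vanish, and only if $d_u=1$.
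\end{proof}

\subsection{Irreducibility}
We can now prove the theorem of Kurasov and Sarnak.

\begin{thm}\label{thm:irr}
For every sector $W$, the polynomial $p_W$ is irreducible and has degree $m_e$ in each $z_e$. The factors of $P_\Gamma$ in \eqref{eq:split} are pairwise non-proportional.
\end{thm}

\begin{proof}
The degrees follow from \eqref{eq:deg} and Lemma \ref{lem:two}(1). Let $p_W=F_1F_2$, and let $e,g$ be neighbors. Since $p_W^{e,g}=F_1^{e,g}F_2^{e,g}$ is irreducible, one of these two factors, say $F_1^{e,g}$, has degrees $m_e$ and $m_g$. By \eqref{eq:deg}, $F_2$ then involves neither $z_e$ nor $z_g$. So the variables of two neighbors occur in only one of $F_1,F_2$, and in the same one. Following chains of neighbors, we find that one of $F_1,F_2$ is constant.

Since $p_W$ involves all $N\geq2$ variables, it is not proportional to any $1-z_e$. For a mandarin, \eqref{eq:det} shows that $p_{W_\varepsilon}$ has constant term $1$ and that its coefficient of $z_e$ is $\varepsilon(1-2/N)\ne0$. So $p_{W_1}$ and $p_{W_{-1}}$ are not proportional.
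\end{proof}

\begin{lem}[No common factors]\label{lem:coprime}
Let $\Gamma,\Gamma'$ be as in Theorem \ref{thm:common}, and not in case i) or ii). Then $P_\Gamma$ and $P_{\Gamma'}$ are coprime.
\end{lem}

\begin{proof}
Suppose that they share an irreducible factor. There is no common loop, so Theorem \ref{thm:irr} gives $p_W=p_{W'}$ for some sectors $W$ of $\Gamma$ and $W'$ of $\Gamma'$. Comparing degrees, the two graphs have the same folded edges. If one is a mandarin, the other is then a mandarin or a flower, and both possibilities are excluded. So neither is a mandarin. They have the same loops, hence none, and $P_\Gamma=P_{\Gamma'}$. We reach a contradiction by showing that $P=P_\Gamma$ determines a loopless non-mandarin $\Gamma$, with its numbering.

Expand $\det(I-U(\bz))$ over permutations of $H$. The diagonal of $U(\bz)$ is zero. For ends $h,h'$ of different edges, the $(h,h')$ entry is $2z_h/d_v$ if $v(\bar h)=v(h')=v$, and is zero otherwise. A product of two or three distinct variables can only come from a cyclic permutation of one end of each of these edges. All such terms have the same sign, and the non-zero ones correspond to closed walks through these edges. Hence $z_ez_g$ occurs in $P$ if and only if $e,g$ are parallel, and $z_ez_gz_j$ occurs if and only if $e,g,j$ form a triangle.

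If two non-parallel edges $e,g$ meet, then $P^{e,g}$ is irreducible by Lemma \ref{lem:two}. If they do not, the determinant splits into two blocks and $P^{e,g}=(1-cz_e^2)(1-c'z_g^2)$ with $cc'\ne0$. So $P$ also determines which edges meet.

For a non-empty set $S$ of edges, let $n(S)$ be the number of vertices lying on all of them. Then $n(S)=2$ if and only if the edges of $S$ are pairwise parallel. Also, $n(S)\ge1$ if and only if they meet pairwise and no three form a triangle. To see the sufficiency, suppose they meet pairwise but $n(S)=0$, and take an edge $uv$ in $S$. An edge of $S$ missing $u$ has the form $vw$, and an edge of $S$ missing $v$ must then be $uw$. These three form a triangle.

Thus $P$ determines every $n(S)$. By inclusion--exclusion, it determines for each $S$ the number of vertices whose set of incident edges is exactly $S$. These numbers determine $\Gamma$ with its numbering.
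\end{proof}

\section{Genericity theorems}\label{sec:gen}

Call $B\subset\T^N$ \emph{thin} if it is covered by finitely many sets $\{F_1=F_2=0\}$, each defined by two coprime polynomials in $\bz$. By Lemma \ref{lem:dim}, a thin set lies in a compact semialgebraic subset of $\T^N$ of dimension at most $N-2$.

\begin{lem}[Genericity criterion]\label{lem:criterion}
Let $B\subset\T^N$ be semialgebraic and thin.
\begin{enumerate}
\item The set of $\lv$ with $\exp(ik\lv)\notin B$ for all $k>0$ is strongly generic.
\item For $\Q$-independent $\lv$, the $k\in\spec(\Gamma,\lv)$ with $\exp(ik\lv)\in B$ have density zero.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Write $B=\bigcup_mB_m$ with $B_m$ compact and semialgebraic. The complement of the set in question is the union, over $m,n\ge1$, of
\[
\{s\theta:\ s\in[1/n,n],\ \theta\in[1/n,n]^N,\ \exp(i\theta)\in B_m\}.
\]
Each of these is an analytic image of a compact semianalytic set of dimension at most $N-1$.

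(2) Let $B'\supset B$ be compact and semialgebraic of dimension at most $N-2$. Then
\[
C:=\{(z_ee^{is\ell_e})_e:\ \bz\in B',\ 0\le s\le1\}
\]
is a compact null set. If $\exp(ik\lv)\in B$, then $\exp(it\lv)\in C$ for all $t\in[k,k+1]$. By \eqref{eq:weyl}, the intervals $[k,k+1]$ with $k\in\spec(\Gamma,\lv)$ have bounded overlap, even when counted with multiplicity. So \eqref{eq:flow} shows that there are $o(T)$ such $k$ in $[0,T]$, and \eqref{eq:weyl} gives the claim.
\end{proof}

\begin{rem}\label{rem:thin}
By Lemma \ref{lem:scatter}, each property in Theorems \ref{thm:nonvan} and \ref{thm:trace} is a semialgebraic condition on $\bz=\exp(ik\lv)$ and $a\in K(\bz)$. The set of $\bz\in\T^N$ at which it fails for some $a\ne0$ is semialgebraic, by Tarski--Seidenberg. To prove that these properties are strongly and ergodically generic, separately and jointly, it is therefore enough to show that they hold for all $\bz$ outside a thin set.
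\end{rem}

\begin{lem}[Simplicity]\label{lem:simple}
The set $\{\bz\in\T^N:\dim K(\bz)\ge2\}$ is thin.
\end{lem}

\begin{proof}
On this set the adjugate of $I-U(\bz)$ is zero, so $P_\Gamma$ and all its first derivatives vanish, by Jacobi's formula. Each irreducible factor $F$ of $P_\Gamma$ appears only once, by Theorem \ref{thm:irr}. Hence $F$ is coprime to $\partial P_\Gamma/\partial z_e$ for any variable $z_e$ that occurs in $F$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:trace} - Genericity on the trace space}

In the next statement the point $\bz^\circ$ may lie anywhere in $\C^N$.

\begin{prop}[One point suffices]\label{prop:one}
Let $W$ be a sector and let $q$ be a polynomial on $\C^N\times\C^{4N}$, homogeneous in the last $4N$ variables. Suppose that for some $\bz^\circ\in\C^N$ the space $K_W(\bz^\circ)$ is a line $\C a^\circ$ with $q(\bz^\circ,Ma^\circ)\ne0$. Then, for all $\bz\in\T^N$ outside a thin set, $q(\bz,Ma)\ne0$ for every non-zero $a\in K_W(\bz)$.
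\end{prop}

\begin{proof}
Let $J(\bz)$ be the adjugate of $(I-U(\bz))|_W$. Its entries are polynomials. When $p_W(\bz)=0$, its image lies in $K_W(\bz)$, and it is non-zero exactly when $K_W(\bz)$ is a line. So $a^\circ=J(\bz^\circ)w$ for some $w\in W$. Choose $h$ with $a^\circ_h\neq0$ and define the polynomial
\[
Q(\bz):=(J(\bz)w)_h\cdot q\big(\bz,MJ(\bz)w\big).
\]
Then $Q(\bz^\circ)\ne0=p_W(\bz^\circ)$. Since $p_W$ is irreducible, it is coprime to $Q$.

Let $\bz\in\T^N$ lie outside the thin set $\{p_W=Q=0\}$. If $p_W(\bz)\ne0$, then $K_W(\bz)=0$. Otherwise $Q(\bz)\ne0$, so $K_W(\bz)$ is the line spanned by $J(\bz)w$, and the claim follows by homogeneity.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:trace}]
Let $W=W_{-1}$ for the anti-symmetric class, and $W=W_1$ otherwise. When $k^2$ is simple, the line $K(\exp(ik\lv))$ lies in a single summand of \eqref{eq:split}. If $f$ is in the class, this summand is $W$. The given eigenpair therefore satisfies the hypothesis of Proposition \ref{prop:one}. For the same reason, (1) and (2) hold outside the thin sets of that proposition and of Lemma \ref{lem:simple}. Remark \ref{rem:thin} completes the proof.
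\end{proof}

\subsection{Proof of Theorem \ref{thm:common} - No common spectrum}

\begin{proof}
A number $k>0$ lies in $\Lambda(\lv)$ if and only if $\exp(ik\lv)$ lies in the semialgebraic set $B:=\T^N\cap\{P_\Gamma=P_{\Gamma'}=0\}$. Outside the exceptional cases, $B$ is thin by Lemma \ref{lem:coprime}. Lemma \ref{lem:criterion} then gives (1) and (2).

In case i), $1-z_e$ divides both secular polynomials. So $\Lambda(\lv)$ contains all $2\pi n/\ell_e$, and \eqref{eq:weyl} gives the density bound.

In case ii), $W_1$ has one coordinate $a_e$ per edge, and for both graphs $U(\bz)$ acts on it by
\[
a\mapsto\Big(z_e\Big(\frac2N\sum_ga_g-a_e\Big)\Big)_e .
\]
The eigenvalues coming from $W_1$ are therefore common to both graphs, with multiplicity. By \eqref{eq:split}, the remaining positive spectrum of the flower consists of the $N$ progressions $(2\pi n/\ell_e)_{n\ge1}$. These have $LT/(2\pi)+O(1)$ terms in $[0,T]$, which is half of \eqref{eq:weyl} up to $O(1)$.
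\end{proof}

\subsection{Proof of Theorem \ref{thm:nonvan} - Non-vanishing trace}

\begin{proof}
Let $W$ be a sector, and let $q$ be a coordinate function of the trace, other than a derivative at a vertex of degree one. The edge to which $q$ belongs has a neighbor, so Lemma \ref{lem:two}(2) provides the point required by Proposition \ref{prop:one}.

Remove from $\T^N$ the resulting thin sets, for all $W$ and $q$, and the thin set of Lemma \ref{lem:simple}. At any remaining point, $K(\bz)$ is zero or is a line in one summand of \eqref{eq:split}. If the summand is $\C w_e$, the eigenfunction is supported on the loop $e$. If it is a sector, the trace is non-vanishing. Remark \ref{rem:thin} completes the proof.
\end{proof}

\appendix
\section{Coprime polynomials on the torus}

\begin{lem}\label{lem:dim}
If $F_1,F_2\in\C[z_1,\dots,z_N]$ are coprime, then $\T^N\cap\{F_1=F_2=0\}$ has real dimension at most $N-2$.
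\end{lem}

\begin{proof}
Otherwise this set contains a smooth manifold of dimension $N-1$. For some $j$, forgetting $z_j$ maps this manifold onto a subset of $\T^{N-1}$ with non-empty interior. By Gauss's lemma, $F_1$ and $F_2$ are coprime as polynomials in $z_j$ over the field of rational functions in the other variables. Clearing denominators in B\'ezout's identity gives a non-zero polynomial $G_1F_1+G_2F_2$ that does not involve $z_j$. It vanishes on a non-empty open subset of $\T^{N-1}$, hence identically, which is a contradiction.
\end{proof}

\end{document}
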